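\documentclass[preprint,12pt]{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\N{\mathbb N}
\def\uu{\mathbf u}
\def\M{\mathcal M}
\def\Rcal{\mathcal R}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\tG{\widetilde{G}}
\def\tD{\widetilde{D}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{frontmatter}

\title{On the three-cone characterization of Sturmian morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lep\v sov\'a, Pelantov\'a and Starosta represented the special Sturmian monoid faithfully in $Sl(\Z,3)$ and characterized the image by three invariant convex cones. We give a short proof of their theorem. The Euclidean algorithm finds a Sturmian morphism whose matrix agrees with a given matrix on the vector $(1,1,1)^\top$, and the second cone forces the two matrices to be equal. The proof also shows that each cone needs to be tested on one vector only. As applications, we shorten the proofs of two known results, on conjugate morphisms and on the square root of a fixed point.
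\end{abstract}

\begin{keyword}
Sturmian morphism \sep faithful representation \sep convex cone \sep Euclidean algorithm
\MSC 68R15
\end{keyword}

\end{frontmatter}

\section{Introduction}

Encoding the elements of a monoid by matrices turns questions about the monoid into linear algebra. Such an encoding is most useful when it loses no information and when the matrices that occur are easy to recognize. This note concerns an encoding of this kind in combinatorics on words.

Sturmian sequences go back to Morse and Hedlund \cite{HMo}, and the morphisms preserving them were described by Mignosi and S\'e\'ebold \cite{MiSe}. Those whose incidence matrix has determinant $1$ form the special Sturmian monoid $\M$. Lep\v sov\'a, Pelantov\'a and Starosta \cite{LPS} enlarged the incidence matrix to a faithful representation $\Rcal\colon\M\to Sl(\Z,3)$ and characterized its image by three convex cones. Their proof is the only one we know of. It translates the cone conditions into inequalities among six matrix entries and proves an arithmetic lemma relating these inequalities. It then splits off generators one at a time, by a case analysis which checks that the inequalities survive each step.

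We run the induction on a single vector instead of a matrix. It then becomes the subtractive Euclidean algorithm, and the second cone is used once, at the end. No inequalities among matrix entries are needed.

In Section~\ref{sec:rep} we construct $\Rcal$ and prove that it is faithful, without the presentation of $\M$ used in \cite{LPS}. Section~\ref{sec:cones} contains the proof of the characterization (Theorem~\ref{thm:main}). That section uses only the four generating matrices and can be read on its own. In Sections~\ref{sec:conj} and~\ref{sec:sqrt} we deduce the known description of conjugate morphisms and the theorem of \cite{LPS} on square roots.

The matrices and the cones are those of \cite{LPS}, as is the idea of removing generators from the left. Lemmas~\ref{lem:param} and~\ref{lem:image} are classical \cite[Chapter~2]{Lo}, and we include their proofs. The algorithm in Lemma~\ref{lem:exist} is an integer version of the usual induction of a two interval exchange with a marked point, see \cite{ArFi} and \cite[Chapter~6]{Fogg}. The resulting labelling of $\M$ by integer triples is an arithmetic form of the known correspondence between Sturmian morphisms and conjugates of Christoffel words, see \cite{Se,BdLR} and also \cite{KaRe,BuRe}. We do not use that correspondence. To our knowledge, the new ingredients are the uniqueness argument of Lemma~\ref{lem:unique} and the three-vector test to which it leads.

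\section{Preliminaries}

All words and sequences are over $\{0,1\}$, and $\N=\{0,1,2,\dots\}$. A word $w$ has length $|w|$ and contains $|w|_i$ copies of the letter $i$. A \emph{morphism} is a map $\psi$ on words with $\psi(uw)=\psi(u)\psi(w)$; it acts on sequences letter by letter. We write $\varphi\psi$ for $\varphi\circ\psi$. The \emph{incidence matrix} $M_\psi$ has the entries $(M_\psi)_{ij}=|\psi(j)|_i$, and $M_{\varphi\psi}=M_\varphi M_\psi$.

The \emph{special Sturmian monoid} $\M$ is generated by
\[
G\colon\begin{cases}0\mapsto0\\1\mapsto01\end{cases}\quad
\tG\colon\begin{cases}0\mapsto0\\1\mapsto10\end{cases}\quad
D\colon\begin{cases}0\mapsto10\\1\mapsto1\end{cases}\quad
\tD\colon\begin{cases}0\mapsto01\\1\mapsto1.\end{cases}
\]

We denote by $Sl(\Z,n)$ the group of integer $(n\times n)$-matrices of determinant~$1$, and by $C^\circ$ the interior of a set $C\subset\R^3$.

\section{Sturmian sequences}

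Let $x,y>0$, $I_0=[0,x)$ and $I_1=[x,x+y)$. The \emph{two interval exchange} $T$ sends $t\in I_0$ to $t+y$ and $t\in I_1$ to $t-x$. For $z\in I_0\cup I_1$, let $u_n$ be the index of the interval containing $T^n(z)$. We call $\uu=u_0u_1\cdots$ the \emph{lower sequence} with the \emph{vector of parameters} $(x,y,z)^\top$. The \emph{upper sequence} is defined in the same way from $I_0=(0,x]$ and $I_1=(x,x+y]$. Multiplying the vector by a positive number changes neither sequence.

The \emph{Sturmian sequences} are the lower and upper sequences with $x/y\notin\Q$. For them, $T$ is an irrational rotation of a circle of length $x+y$, so every trajectory is dense.

\begin{lemma}\label{lem:param}
Any two vectors of parameters of the same Sturmian sequence are positive multiples of each other.
\end{lemma}

\begin{proof}
If $p$ is the prefix of length $n$, then $T^n(z)=z+|p|_0\,y-|p|_1\,x$. These numbers are bounded, so the sequence determines $x/y=\lim|p|_0/|p|_1$. After scaling, the two vectors are $(x,y,z)^\top$ and $(x,y,z')^\top$. By the same formula, their trajectories differ by the constant $z'-z$. Both trajectories have infimum $0$, hence $z=z'$.
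\end{proof}

\section{The representation of the special Sturmian monoid}\label{sec:rep}

For $s\in[0,1]$ put
\[
X_s=\begin{pmatrix}1&1&0\\0&1&0\\0&s&1\end{pmatrix},\qquad
Y_s=\begin{pmatrix}1&0&0\\1&1&0\\s&0&1\end{pmatrix}.
\]
The matrices assigned in \cite{LPS} to the generators are
\[
R_G=X_0,\qquad R_{\tG}=X_1,\qquad R_{\tD}=Y_0,\qquad R_D=Y_1 .
\]
For a product $\psi=\varphi_1\cdots\varphi_n$ of generators, the matrix $W=R_{\varphi_1}\cdots R_{\varphi_n}$ lies in $Sl(\Z,3)$. Its upper left $(2\times2)$-block is $M_\psi$, and its third column is $(0,0,1)^\top$.

\begin{lemma}\label{lem:image}
Let $\psi$ and $W$ be as above. If $\uu$ is the lower (upper) sequence with the vector of parameters $\vec v$, then $\psi(\uu)$ is the lower (upper) sequence with the vector of parameters $W\vec v$.
\end{lemma}

\begin{proof}
It suffices to treat a generator $\varphi$. Let $T$ and $T'$ be the exchanges belonging to $\vec v=(x,y,z)^\top$ and to $R_\varphi\vec v$. Let $h(t)$ be the third coordinate of $R_\varphi(x,y,t)^\top$. The table follows the point $h(t)$ under $T'$, each arrow carrying the letter that is read:
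\[
\begin{array}{c|l|l}
\varphi & t\in I_0 & t\in I_1\\ \hline
G & t\xrightarrow{0}t+y & t\xrightarrow{0}t+y\xrightarrow{1}t-x\\
\tG & t+y\xrightarrow{0}t+2y & t+y\xrightarrow{1}t-x\xrightarrow{0}t-x+y\\
\tD & t\xrightarrow{0}t+x+y\xrightarrow{1}t+y & t\xrightarrow{1}t-x\\
D & t+x\xrightarrow{1}t\xrightarrow{0}t+x+y & t+x\xrightarrow{1}t
\end{array}
\]
For $t\in I_i$, the path reads $\varphi(i)$ and ends at $h(T(t))$. Concatenating these paths along the trajectory of $z$ proves the lemma.
\end{proof}

\begin{proposition}\label{prop:faithful}
The rule $\Rcal(\varphi_1\cdots\varphi_n)=R_{\varphi_1}\cdots R_{\varphi_n}$ defines an injective homomorphism $\Rcal\colon\M\to Sl(\Z,3)$.
\end{proposition}

\begin{proof}
Let $\psi,\psi'$ be products of generators and $W,W'$ the corresponding products of matrices. We must show that $\psi=\psi'$ if and only if $W=W'$. Let $\uu$ be the lower sequence with the vector of parameters $\vec v=(1,\sqrt2,0)^\top$.

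Suppose $W=W'$. Then $\psi(\uu)=\psi'(\uu)$ by Lemma~\ref{lem:image}, and $|\psi(i)|=|\psi'(i)|$ for $i=0,1$ because $M_\psi=M_{\psi'}$. Both letters occur in $\uu$, so $\psi=\psi'$.

Suppose $\psi=\psi'$. Then $W\vec v$ and $W'\vec v$ are vectors of parameters of $\psi(\uu)$. They share their first two coordinates $M_\psi(1,\sqrt2)^\top$, whose ratio is irrational. Lemma~\ref{lem:param} gives $(W-W')\vec v=0$. The integer matrix $W-W'$ has zero third column and $\sqrt2\notin\Q$, so $W=W'$.
\end{proof}

\section{The image of $\Rcal$ and three convex cones}\label{sec:cones}

Consider the cones
\begin{align*}
C_1&=\{(x,y,z)^\top\in\R^3 : x\ge0,\ y\ge0,\ 0\le z\le x+y\},\\
C_2&=\{(x,y,z)^\top\in\R^3 : y\le0\le x,\ y\le z\le x\},\\
C_3&=\{(0,0,z)^\top\in\R^3 : z\ge0\}.
\end{align*}
The interiors of $C_1$ and $C_2$ are given by the corresponding strict inequalities. Let $\E$ be the set of all $R\in Sl(\Z,3)$ such that
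\begin{equation}\label{eq:cones}
RC_1\subset C_1,\qquad R^{-1}C_2\subset C_2,\qquad RC_3\subset C_3 .
\end{equation}
We choose one vector in each cone,
\[
\vec v_1=(1,1,1)^\top\in C_1^\circ,\qquad
\vec v_2=(1,-1,0)^\top\in C_2^\circ,\qquad
\vec v_3=(0,0,1)^\top\in C_3,
\]
and let $\F$ be the set of all $R\in Sl(\Z,3)$ such that
\begin{equation}\label{eq:test}
R\vec v_1\in C_1^\circ,\qquad R^{-1}\vec v_2\in C_2^\circ,\qquad R\vec v_3=\vec v_3 .
\end{equation}

\begin{lemma}\label{lem:easy}
Every product of matrices $X_s$ and $Y_s$, with arbitrary indices in $[0,1]$, satisfies \eqref{eq:cones}. Moreover, $\Rcal(\M)\subset\E\subset\F$.
\end{lemma}

\begin{proof}
The conditions \eqref{eq:cones} are stable under products, so we check them for $X_s$ and $Y_s$. Both matrices fix $\vec v_3$. They send $(x,y,z)^\top\in C_1$ to
\[
(x+y,\ y,\ z+sy)^\top\quad\text{and}\quad(x,\ x+y,\ z+sx)^\top,
\]
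which lie in $C_1$ because $0\le sy\le y$ and $0\le sx\le x$. Their inverses send $(x,y,z)^\top\in C_2$ to
\[
(x-y,\ y,\ z-sy)^\top\quad\text{and}\quad(x,\ y-x,\ z-sx)^\top,
\]
which lie in $C_2$ because $y\le sy\le0$ and $0\le sx\le x$. In particular, $\Rcal(\M)\subset\E$.

Let $R\in\E$. An invertible linear map sends open sets to open sets, which gives the first two conditions in \eqref{eq:test}. Finally, $R\vec v_3=\lambda\vec v_3$ with $\lambda\in\N$, and $\lambda$ divides $\det R=1$.
\end{proof}

The reverse inclusions come from two lemmas about the set
\[
V=\{(a,b,c)^\top\in\Z^3 : a,b>0,\ \gcd(a,b)=1,\ 0<c<a+b\}.
\]

\begin{lemma}\label{lem:exist}
Every vector of $V$ equals $W\vec v_1$ for some $W\in\Rcal(\M)$.
\end{lemma}

\begin{proof}
Let $\vec v=(a,b,c)^\top\in V$. We use induction on $a+b$. If $a=b$, then $\vec v=\vec v_1$. If $a>b$, then $c<a$ or $c>b$. Accordingly, the first or the second of the equalities
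\[
\vec v=R_G\,(a-b,\,b,\,c)^\top=R_{\tG}\,(a-b,\,b,\,c-b)^\top
\]
expresses $\vec v$ as the image of a vector of $V$ with a smaller value of $a+b$. If $a<b$, then $c<b$ or $c>a$, and the same applies to
\[
\vec v=R_{\tD}\,(a,\,b-a,\,c)^\top=R_D\,(a,\,b-a,\,c-a)^\top.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:unique}
The map $R\mapsto R\vec v_1$ sends $\F$ injectively into $V$.
\end{lemma}

\begin{proof}
A matrix $R\in\F$ has the third column $\vec v_3$, so its upper left block $M$ lies in $Sl(\Z,2)$. Hence the coordinates of $M(1,1)^\top$ are coprime. Together with $R\vec v_1\in C_1^\circ$, this gives $R\vec v_1\in V$.

Let $R,W\in\F$ and $R\vec v_1=W\vec v_1$. The matrix $S=R^{-1}W$ fixes $\vec v_1$ and $\vec v_3$, which form a basis of $\Z^3$ together with $\vec e=(1,0,0)^\top$. As $\det S=1$, we have $S\vec e=\vec e+k\vec v_1+l\vec v_3$ with $k,l\in\Z$.

Write $W^{-1}\vec v_2=(x,y,z)^\top$ and $d=x-y>0$. This vector equals $d\vec e+y\vec v_1+(z-y)\vec v_3$, so applying $S$ to it yields
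\[
R^{-1}\vec v_2=(x+kd,\ y+kd,\ z+kd+ld)^\top .
\]
Both $W^{-1}\vec v_2$ and $R^{-1}\vec v_2$ lie in $C_2^\circ$. Therefore $x$ and $x+kd$ both lie in the interval $(0,d)$, and so $k=0$. Then $z$ and $z+ld$ both lie in the interval $(y,x)$ of length $d$, and so $l=0$. Thus $S=I$.
\end{proof}

\begin{theorem}\label{thm:main}
We have $\Rcal(\M)=\E=\F$. In particular, $\Rcal$ is an isomorphism of $\M$ onto the monoid $\E$ defined by the three cones.
\end{theorem}

\begin{proof}
Let $R\in\F$. Then $R\vec v_1\in V$, so Lemma~\ref{lem:exist} provides $W\in\Rcal(\M)$ with $W\vec v_1=R\vec v_1$. Since $W\in\F$ by Lemma~\ref{lem:easy}, Lemma~\ref{lem:unique} gives $R=W$. Hence $\F\subset\Rcal(\M)\subset\E\subset\F$. Injectivity of $\Rcal$ is Proposition~\ref{prop:faithful}.
\end{proof}

\begin{example}
The matrix $R=\left(\begin{smallmatrix}1&2&0\\2&5&0\\1&3&1\end{smallmatrix}\right)$ belongs to $\F$, since $R\vec v_1=(3,7,5)^\top$ and $R^{-1}\vec v_2=(7,-3,2)^\top$. Lemma~\ref{lem:exist} produces
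\[
(3,7,5)\xleftarrow{\ \tD\ }(3,4,5)\xleftarrow{\ D\ }(3,1,2)\xleftarrow{\ G\ }(2,1,2)\xleftarrow{\ \tG\ }(1,1,1).
\]
Hence $R$ represents $\tD DG\tG\colon0\mapsto101,\ 1\mapsto1011101$.
\end{example}

\section{The representation $\Rcal$ and conjugate morphisms}\label{sec:conj}

We write $\psi\triangleright\varphi$ if there is a word $w$ such that $w\psi(u)=\varphi(u)w$ for all words $u$. It is enough to require this for the two letters. The morphisms are \emph{conjugate} if $\psi\triangleright\varphi$ or $\varphi\triangleright\psi$. The next statement is known, see \cite{Se} and \cite[Proposition~2.3.21]{Lo}, and the conjugacy argument below is the standard one.

\begin{corollary}\label{cor:conj}
Let $M\in Sl(\Z,2)$ have non-negative entries and row sums $a,b$. Exactly $a+b-1$ morphisms in $\M$ have the incidence matrix $M$, and any two of them are conjugate.
\end{corollary}

\begin{proof}
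By Section~\ref{sec:cones}, the map $\psi\mapsto\Rcal(\psi)\vec v_1$ is a bijection of $\M$ onto $V$. The block matrix $\left(\begin{smallmatrix}M&0\\0&1\end{smallmatrix}\right)$ satisfies \eqref{eq:test} and sends $\vec v_1$ to $(a,b,1)^\top$. By Lemma~\ref{lem:unique}, $M$ is therefore determined by $a$ and $b$. So $M_\psi=M$ if and only if $\Rcal(\psi)\vec v_1=(a,b,c)^\top$ for some $c$, and there are $a+b-1$ values of $c$.

Let $M_\psi=M$. Erase the tildes in a decomposition of $\psi$ into generators, and call the result $\psi_0$. The matrices $R_G$ and $R_D$ preserve the plane $y=z$, so $\Rcal(\psi_0)\vec v_1=(a,b,b)^\top$. Thus $\psi_0$ depends only on $M$.

We have $\tG\triangleright G$ with $w=0$, and $\tD\triangleright D$ with $w=1$. If $\xi\triangleright\varphi$ and $\xi'\triangleright\varphi'$ with words $w$ and $w'$, then $\xi\xi'\triangleright\varphi\varphi'$ with the word $\varphi(w')w$. Hence $\psi\triangleright\psi_0$.

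Now let $\psi\triangleright\psi_0$ and $\psi'\triangleright\psi_0$ with words $w$ and $w'$. Both words are prefixes of $\psi_0(0^n)$ for large $n$, so we may assume $w'=wt$. Then $wt\psi'(u)=\psi_0(u)wt=w\psi(u)t$ for all $u$, which gives $\psi'\triangleright\psi$.
\end{proof}

\section{The square root of a fixed point}\label{sec:sqrt}

Every Sturmian sequence can be written as $\uu=w_1^2w_2^2\cdots$, where $w_n^2$ is the shortest non-empty square that is a prefix of $w_n^2w_{n+1}^2\cdots$, see \cite{Sa}. Its \emph{square root} is $\sqrt\uu=w_1w_2\cdots$. Like \cite{LPS}, we rely on the following result of Peltom\"aki and Whiteland, stated here in terms of parameters.

\begin{theorem}[\cite{PeWh}]\label{thm:PW}
If a Sturmian sequence $\uu$ has the vector of parameters $(x,y,z)^\top$, then $\sqrt\uu$ has the vector of parameters $(x,y,\frac{x+z}{2})^\top$.
\end{theorem}

The next theorem is due to \cite{LPS}, where it is stated for primitive morphisms.

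\begin{theorem}
If $\varphi\in\M$ fixes a Sturmian sequence $\uu$, then $\sqrt\uu$ is fixed by a morphism $\psi\in\M$ conjugate to $\varphi^k$ for some $k\in\{1,2,3,4\}$.
\end{theorem}

\begin{proof}
Let $Q=\Rcal(\varphi)$, and let $\vec v$ be a vector of parameters of $\uu$. By Lemmas~\ref{lem:param} and~\ref{lem:image}, $Q\vec v=\lambda\vec v$ with $\lambda>0$. As in \cite{LPS}, we conjugate by the matrix $P$ of the map $(x,y,z)^\top\mapsto(x,y,\frac{x+z}2)^\top$. Its inverse sends $(x,y,z)^\top$ to $(x,y,2z-x)^\top$, and
\[
PX_sP^{-1}=X_{(1+s)/2},\qquad PY_sP^{-1}=Y_{s/2}.
\]
By Lemma~\ref{lem:easy}, the matrix $PQ^kP^{-1}$ satisfies \eqref{eq:cones} for every $k\ge1$. It has determinant $1$ and the same first two rows as $Q^k$.

Modulo $2$, right multiplication by $Q$ permutes the four rows $(i,j,1)$, because $Q$ is invertible and $Q\vec v_3=\vec v_3$. Choose $k\in\{1,2,3,4\}$ with $(1,0,1)Q^k\equiv(1,0,1)\pmod 2$. Twice the third row of $PQ^kP^{-1}$ is then
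\[
(1,0,1)Q^kP^{-1}\equiv(1,0,1)P^{-1}=(0,0,2)\pmod 2 .
\]
So $PQ^kP^{-1}$ is an integer matrix, and Theorem~\ref{thm:main} gives $PQ^kP^{-1}=\Rcal(\psi)$ with $\psi\in\M$. By Corollary~\ref{cor:conj}, $\psi$ is conjugate to $\varphi^k$. Finally, $\Rcal(\psi)P\vec v=\lambda^kP\vec v$, so $\psi$ fixes $\sqrt\uu$ by Theorem~\ref{thm:PW} and Lemma~\ref{lem:image}.
\end{proof}

\section{Comments}

We close with two remarks on the proof of Theorem~\ref{thm:main}.

\begin{itemize}
\item Lemma~\ref{lem:unique} explains the shape of $C_2$. The matrices in $Sl(\Z,3)$ fixing $\vec v_1$ and $\vec v_3$ act on the plane $x-y=1$ as the translations by the lattice $\Z\vec v_1+\Z\vec v_3$. The cone $C_2$ meets this plane in a parallelogram with sides $\vec v_1$ and $\vec v_3$, which is a fundamental domain for that lattice.

\item In Lemma~\ref{lem:exist}, both generators are available when $c$ lies strictly between $a$ and $b$. By Lemma~\ref{lem:unique}, all choices lead to the same matrix. Conversely, $R_G$, $R_{\tG}$, $R_D$ and $R_{\tD}$ map $V$ into $V$, so every decomposition of a morphism into generators arises from such choices. This is why the proof never has to refer to the relations of $\M$.
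\end{itemize}

\end{document}
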